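\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}{|\!|\!|}

\title[The 2D parabolic Anderson model with exclusion interaction]
{A direct proof of the scaling limit of the 2D parabolic Anderson model
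with exclusion interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erhard, Hairer and Xu showed that the two-dimensional lattice parabolic Anderson
model driven by a rescaled symmetric exclusion process converges after
renormalisation. Their proof inserts a gradient estimate for labelled exclusion
particles into the earlier, much longer, analysis of the three-dimensional model.
We give a short self-contained proof. The main observation is that the required
bound on the cumulants of the exclusion process needs no gradient estimate: in every
dimension, it is the geometric mean of two elementary bounds, related by exchanging
the continuations of interacting paths. Convergence then follows from an
exponential change of variables, without regularity structures.
\end{abstract}

\maketitle

\section{Introduction}

The parabolic Anderson model with exclusion interaction is the equation
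\[
\partial_t u=\Delta u-\xi u,\qquad \Delta u(x)=\sum_{y\sim x}[u(y)-u(x)],
\]
posed on $\St=\Z^d$ or on a torus $\St=(\Z/L\Z)^d$. The potential $\xi$ is the
symmetric simple exclusion process: each bond carries a Poisson clock of rate one,
and the values of $\xi$ at its two ends are exchanged when the clock rings.
We take $\xi$ stationary, with Bernoulli product marginals of density
$\rho\in(0,1)$, and write $\bar\xi=\xi-\rho$ and $\chi=\rho(1-\rho)$.

Let $\eps=2^{-N}$, $L=2^N$, and consider the fluctuation field
$\zeta^N(t,x)=\eps^{-d/2}\bar\xi(\eps^{-2}t,\eps^{-1}x)$ on the rescaled torus
$\T_\eps=\eps\St$. It converges to the stationary Ornstein--Uhlenbeck process $Y$,
the centred Gaussian field whose covariance is $\chi$ times the heat kernel at time
$|t-t'|$. For $d\geq2$ the field $Y$ is too rough for the equation
\begin{equation}\label{e:limit}
\partial_t u=\Delta u-Yu
\end{equation}
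to make classical sense. Its \emph{renormalised solution} is the limit of the
solutions obtained by mollifying $Y$ and adding a diverging constant to it. We use
the heat semigroup as mollifier, and the existence of this limit will be part of the
proof. On the lattice one accordingly considers
\begin{equation}\label{e:PAMN}
\partial_t u^N=\Delta_Nu^N-(\zeta^N+C_N)u^N,\qquad \Delta_N=\eps^{-2}\Delta .
\end{equation}

Erhard and Hairer \cite{EH24} proved convergence of $u^N$ for $d=3$, together with a
bound on the joint cumulants of $\xi$ for $d\geq3$. The case $d=2$ of both results
is the main theorem of Erhard, Hairer and Xu \cite[Thm~1.4]{EHX25}. We state its two
halves separately. The distances in the first are recalled in Section~\ref{s:spaces}.

\begin{theorem}\label{t:main}
Let $d=2$, $T>0$ and $0<\bar\eta<\eta<1$. Let $u_0\in\cC^\eta$ and assume that
$\|u_0;u_0^N\|_\eta\to0$. There are constants $C_N\to\infty$ such that the solution
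$u^N$ of \eqref{e:PAMN} started from $u_0^N$ converges in law in
$\cC_N^{\bar\eta,T}$ to the renormalised solution $u$ of \eqref{e:limit} started
from $u_0$. That is, under a suitable coupling,
$\|u;u^N\|_{\cC_N^{\bar\eta,T}}\to0$ in probability.
\end{theorem}

For $z=(t,x)\in\R\times\St$, let $|x|$ be the graph distance to the origin and set
\[
\ell_t=(1+\sqrt{|t|})\wedge L,\qquad \la z\ra=\ell_t+|x|,
\]
with $L=\infty$ if $\St=\Z^d$.

\begin{theorem}\label{t:cumu}
Let $d\geq1$ and $k\geq2$. There is a constant $C$, independent of $L$, such that
for all $z_1,\dots,z_k\in\R\times\St$ the joint cumulant satisfies
\begin{equation}\label{e:cycle}
\bigl|\E_c\{\xi(z_i)\}_{i\leq k}\bigr|\leq
C\sum_\sigma\prod_{i=1}^k\la z_{\sigma(i+1)}-z_{\sigma(i)}\ra^{-d/2}.
\end{equation}
Here $\sigma$ ranges over the permutations of $[k]=\{1,\dots,k\}$, and
$\sigma(k+1)=\sigma(1)$.
\end{theorem}

After rescaling, for times in $[0,T]$, this is the form stated in \cite{EHX25}:
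\begin{equation}\label{e:cycleN}
\bigl|\E_c\{\zeta^N(z_i)\}_{i\leq k}\bigr|\leq
C_T\sum_\sigma\prod_{i=1}^k|z_{\sigma(i+1)}-z_{\sigma(i)}|_\eps^{-d/2},
\qquad |(t,x)|_\eps=\eps+\sqrt{|t|}+|x| .
\end{equation}
A bounded time interval is necessary in \eqref{e:cycleN}, since on the torus the
covariance of $\zeta^N$ tends to $\chi$ at large time differences.

The proof in \cite{EHX25} has four layers. Landim's Gaussian bound \cite{Lan05},
which rests on a logarithmic Sobolev inequality, is used to prove a gradient estimate
for labelled exclusion particles. That estimate is inserted into the martingale and
combinatorial analysis of \cite{EH24} to obtain \eqref{e:cycleN}. Finally, the
argument of \cite{EH24} based on discrete regularity structures \cite{Hai14,EH19} is
adapted to $d=2$. We use none of these. Our only external inputs are standard random
walk bounds and the convergence of $\zeta^N$ to $Y$.

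The idea behind Theorem~\ref{t:cumu} is visible for four points. Correlations are
carried by the paths of the graphical construction, say one from $z_1$ to $z_2$ and
one from $z_3$ to $z_4$. Their contribution is at most of order
$\la z_2-z_1\ra^{-d}\la z_4-z_3\ra^{-d}$. It survives in the cumulant only if the
paths come close to each other. In that case we may exchange their continuations,
which gives the second bound $\la z_4-z_1\ra^{-d}\la z_2-z_3\ra^{-d}$. The geometric
mean of the two bounds is a term of \eqref{e:cycle}. In general we perform such
exchanges along a spanning forest of the interactions.

The other ingredients are known. We use Liggett's comparison inequality
\cite{Lig85}, whose short proof is included, and the connected functions of
statistical mechanics \cite{Rue69}. The change of variables is due to Hairer and
Labb\'e \cite{HL15}. Measuring distributions with the heat semigroup follows
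\cite{BB16,OW19}, and the use of cumulants and of an intermediate mollification
follows \cite{HS17,EH24}. For time-independent potentials, lattice approximations in
$d=2$ were treated by paracontrolled calculus in \cite{CGP17,MP19}.

\begin{remark}
We take $C_N=\frac\chi2\sum_\lambda\lambda^{-1}$, where the sum runs over the
non-zero eigenvalues of $-\Delta_N$. This is of order $N$. The constant appears
with the opposite sign in \cite{EHX25}.
\end{remark}

\subsection{Structure of the article}
Section~\ref{s:proof} derives Theorem~\ref{t:main} from Theorem~\ref{t:cumu}, which
is proved in Section~\ref{s:cumu}. The two sections can be read independently, and
together they form the whole proof. Section~\ref{s:grad} is a complement: it recovers
the gradient estimate of \cite{EHX25}, with the endpoint exponent when $d\geq2$.
Constants, including those implicit in $\lesssim$, never depend on $L$ or $\eps$.
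We take $L\geq3$; for $L=2$ one only has to count bonds twice.

\subsection{Discrete function spaces}\label{s:spaces}
Here and in Section~\ref{s:proof}, $d=2$. We allow $\eps=0$, with $\T_0$ the
continuous unit torus. For $\eps>0$, integration over $\T_\eps$ means
$\eps^2\sum_x$. We write $\Delta$ for the Laplacian of $\T_\eps$, and $P_t$ for its
heat semigroup and its kernel. For each of the four unit lattice vectors $\mu$, let
$\nabla_\mu f=\eps^{-1}(f(\cdot+\eps\mu)-f)$, which is read as a directional
derivative if $\eps=0$.

Let $\|\cdot\|_0$ be the supremum norm and $\|\cdot\|_\gamma$ the H\"older norm for
$\gamma\in(0,1)$. For $\gamma\in[1,2)$ and $\alpha>0$, set
\[
\|f\|_\gamma=\|f\|_0+\max_\mu\|\nabla_\mu f\|_{\gamma-1},\qquad
\|f\|_{-\alpha}=\sup_{0<s\leq1}s^{\alpha/2}\|P_sf\|_0 .
\]
The corresponding spaces are denoted by $\cC^\gamma$ and $\cC^{-\alpha}$. We write
$\cC^\gamma_\s$ for the H\"older space on $[0,T]\times\T_\eps$ with respect to the
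parabolic distance $\sqrt{|t|}\vee\|x\|$, and $L^r\cC^{-\alpha}$ for
$L^r([0,T];\cC^{-\alpha})$.

If $f$ is defined on the continuum and $f^N$ on the grid, the distances
$\|f;f^N\|_\gamma$ (in space) and $\|f;f^N\|_{\cC_N^{\gamma,T}}$ (in space-time) of
\cite{EH24,EHX25} are sums of three terms: the supremum of $|f-f^N|$ on the grid, the
$\gamma$-H\"older seminorm of $f-f^N$ over pairs of grid points at distance at least
$\eps$, and that of $f$ over pairs at distance less than $\eps$.

\subsection{Random walk estimates}
Let $h_t$ be the kernel of the walk on $\St$ that crosses each bond at rate one, and
let $\nabla^m$ be any $m$-fold nearest-neighbour difference. We use the standard
bounds
\begin{equation}\label{e:rw}
|\nabla^mh_t(x)|\lesssim\ell_t^{-d-m}e^{-|x|/\ell_t},\qquad
\Prob(\text{the path on $[0,t]$ has diameter}>R)\lesssim e^{-cR/\ell_t}.
\end{equation}
On $\Z^d$, the first follows by shifting each contour in the Fourier integral by
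$\pm i/\ell_t$, and the second from Doob's exponential inequality. They pass to the
torus by periodisation.

For $d=2$, bounded times and all $\eps\geq0$, it follows that
$|\nabla^mP_t(x)|\lesssim|(t,x)|_\eps^{-2-m}$, and that the usual smoothing
estimates hold: for $\alpha>0$, $\beta\in(0,1)$ and $\gamma\in[0,2)$,
\begin{equation}\label{e:smooth}
\begin{gathered}
\|P_tf\|_\gamma\lesssim t^{-(\alpha+\gamma)/2}\|f\|_{-\alpha},\qquad
\|P_tf\|_\gamma\lesssim t^{-(\gamma-\beta)_+/2}\|f\|_\beta,\\
\|P_tf-f\|_0\lesssim t^{\beta/2}\|f\|_\beta .
\end{gathered}
\end{equation}
(The last one uses that the mean square displacement of the walk is $O(t)$.)

\section{Proof of the main result}\label{s:proof}

In this section we assume \eqref{e:cycleN} and prove Theorem~\ref{t:main}. Fix
\[
\kappa=\tfrac14\min(\eta,1-\eta),\qquad\text{an even integer }p>8/\kappa,\qquad
\nu=1/(6p).
\]

\subsection{The change of variables}
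We first record two consequences of \eqref{e:smooth}. The first is the Schauder
estimate for $IF(t)=\int_0^tP_{t-s}F_s\,ds$:
\begin{equation}\label{e:schauder}
\|IF\|_{\cC^\gamma_\s}\lesssim\|F\|_{L^r\cC^{-\alpha}}\qquad
\text{if }\gamma\in(0,1)\text{ and }\alpha+\gamma<2-2/r .
\end{equation}
The spatial bound is H\"older's inequality in time. The temporal bound follows from
$IF(t)-IF(t')=(P_{t-t'}-1)IF(t')+\int_{t'}^tP_{t-s}F_s\,ds$. The second is
\begin{equation}\label{e:product}
\|fg\|_{-\kappa}\lesssim\|f\|_{-\kappa}\|g\|_{2\kappa}.
\end{equation}
Indeed, differentiating $P_{t-s}(P_sf\,P_sg)$ in $s$ gives
\[
P_t(fg)=P_tf\,P_tg+\int_0^tP_{t-s}\sum_\mu(\nabla_\mu P_sf)(\nabla_\mu P_sg)\,ds,
\]
and the integrand is $O(s^{-1+\kappa/2}\|f\|_{-\kappa}\|g\|_{2\kappa})$.

Let $W$ be a bounded potential on $[0,T]\times\T_\eps$. If $\eps=0$, assume it to be
smooth in space and continuous in time. Given a constant $C_*$, let $u$ solve
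$\partial_tu=\Delta u-(W+C_*)u$, and set
\[
X=-IW,\qquad S=\frac12\sum_\mu(\nabla_\mu X)^2-C_*,\qquad
\tn(W,S)\tn=\|W\|_{L^p\cC^{-1-\kappa/2}}+\|S\|_{L^p\cC^{-\kappa}} .
\]

\begin{proposition}\label{p:det}
Let $u,\bar u$ be two such solutions with the same initial condition. Assume that
$\|u(0)\|_\eta$, $\tn(W,S)\tn$ and $\tn(\bar W,\bar S)\tn$ are at most $M$. Then
\[
\|u\|_{\cC^\eta_\s}\lesssim_M1,\qquad
\|u-\bar u\|_{\cC^\eta_\s}\lesssim_M\tn(W-\bar W,S-\bar S)\tn+\eps^{1-3\kappa}.
\]
\end{proposition}

\begin{proof}
Implicit constants may depend on $M$. By \eqref{e:schauder} and \eqref{e:smooth},
$X$ is bounded in $\cC_\s^{1-\kappa}$ and $\nabla_\mu X$ in
$L^\infty\cC^{-\kappa}$, both linearly in $W$. The function $v=e^{-X}u$ satisfies
$v(0)=u(0)$ and
\[
\partial_tv=\Delta v+F,\qquad F=\sum_\mu b_\mu\nabla_\mu v+gv,
\]
where $b_\mu=\nabla_\mu X$ and $g=S$ if $\eps=0$, while for $\eps>0$
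\[
b_\mu=\frac{e^{\eps\nabla_\mu X}-1}{\eps},\qquad
g=\sum_\mu\frac{e^{\eps\nabla_\mu X}-1-\eps\nabla_\mu X}{\eps^2}-C_* .
\]
In the latter case $|\nabla_\mu X|\lesssim\eps^{-\kappa}$, so Taylor's formula gives
\begin{equation}\label{e:taylor}
|b_\mu-\nabla_\mu X|+|g-S|\lesssim\eps^{1-3\kappa}.
\end{equation}
Hence $H(s)=\sum_\mu\|b_\mu(s)\|_{-\kappa}+\|g(s)\|_{-\kappa}$ is bounded in
$L^p(0,T)$.

Let $\varphi(t)=\sqrt t\,\|v_t\|_{1+2\kappa}$, which is bounded for each fixed $W$.
By \eqref{e:product}, $\|F_s\|_{-\kappa}\lesssim s^{-1/2}H(s)\varphi(s)$. Duhamel's
formula, \eqref{e:smooth} with $2\kappa<\eta$, and H\"older's inequality give
\[
\varphi(t)\lesssim1+\sqrt t\int_0^t(t-s)^{-\frac{1+3\kappa}2}s^{-\frac12}
H(s)\varphi(s)\,ds\lesssim1+\|H\varphi\|_{L^p(0,t)} .
\]
Gronwall's lemma for $\varphi^p$ yields $\varphi\lesssim1$. Thus $F$ is bounded in
$L^r\cC^{-\kappa}$ with $1/r=1/2+2/p$. Since $\eta+\kappa<1-4/p$,
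\eqref{e:schauder} bounds $v=P_tu(0)+IF$ in $\cC^\eta_\s$, and therefore also
$u=e^Xv$.

The difference $v-\bar v$ solves the same equation as $v$, with zero initial
condition and the additional forcing
$\sum_\mu(b_\mu-\bar b_\mu)\nabla_\mu\bar v+(g-\bar g)\bar v$. By \eqref{e:taylor},
the coefficients of this forcing are bounded in $L^p\cC^{-\kappa}$ by a multiple of
$\tn(W-\bar W,S-\bar S)\tn+\eps^{1-3\kappa}$. Repeating the previous paragraph gives
the second estimate.
\end{proof}

\subsection{Stochastic estimates}
Write $\zeta=\zeta^N$ if $\eps>0$ and $\zeta=Y$ if $\eps=0$. In both cases $\zeta$
has covariance $\chi P_{|t-t'|}(x-x')$ and satisfies \eqref{e:cycleN}. For
$\delta\in[0,1]$ with $\eps+\delta>0$, let $X^\delta$, $S^\delta$ and
$u^{\eps,\delta}$ be the objects above for
\[
W^\delta=P_\delta\zeta,\qquad
C_*=C_{\eps,\delta}=\chi\sum_{j\neq0}\frac{e^{-2\delta\lambda_j}}{2\lambda_j},
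\]
with initial condition $u_0^N$ or $u_0$. Here $\lambda_j\asymp|j|^2$ is the
eigenvalue of $-\Delta$ for the Fourier mode $j\in\Z^2$, and $|j_1|,|j_2|\leq L/2$ on
the lattice. Note that $u^{\eps,0}=u^N$.

\begin{proposition}\label{p:stoch}
Uniformly over the admissible $\eps,\delta,\delta'$,
\[
\E\tn(W^\delta,S^\delta)\tn^p\lesssim1,\qquad
\E\tn(W^\delta-W^{\delta'},S^\delta-S^{\delta'})\tn^p
\lesssim|\delta-\delta'|^{\nu p/2}.
\]
\end{proposition}

The cumulant bound is needed only for the following lemma.

\begin{lemma}\label{l:wick}
Let $t\leq T$ and let $G,G'$ be bounded kernels, both at most
$|z|_\eps^{-3-\nu}$ in absolute value. Let $Z(x)$ be the centred version of
$(G*\zeta)(t,x)\,(G'*\zeta)(t,x)$, the convolutions being taken over
$[0,t]\times\T_\eps$. Then $\E|P_sZ(x)|^p\lesssim s^{-1/2}$ for $s\in(0,1]$.
\end{lemma}

\begin{proof}
It suffices to show that, with $w_i=(t,x_i)$,
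\begin{equation}\label{e:ppoint}
\Bigl|\E\prod_{i=1}^pZ(x_i)\Bigr|\lesssim\max_{i\neq j}|w_i-w_j|_\eps^{-1},
\end{equation}
and then to integrate against $\prod_iP_s(x-x_i)$. The factor $Z(x_i)$ is an integral
over two variables, which we say \emph{belong to} $w_i$. Expand the expectation into
cumulants of the $2p$ variables. Because of the centring, no block is a singleton,
and no block consists of just the two variables belonging to one $w_i$. By
\eqref{e:cycleN}, each block is bounded by a sum over cycles through its variables,
with a factor $|z-z'|_\eps^{-1}$ for each edge.

Call an edge \emph{inner} if both its ends belong to the same $w_i$, and \emph{outer}
otherwise. Each variable meets at most one inner edge. To an edge whose ends $z,z'$
belong to $w_i,w_j$, assign the kernel
\[
|z-w_i|_\eps^{-\alpha/2}\,|z-z'|_\eps^{-1}\,|z'-w_j|_\eps^{-\alpha/2},\qquad
\alpha=\begin{cases}3-\nu&\text{if it is inner,}\\
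3+3\nu&\text{if it is outer.}\end{cases}
\]
The two edges at any variable then supply an exponent of at least $3+\nu$, which
absorbs $G$ or $G'$. The integral over a cycle is the trace of a product of at least
two such kernels. It is therefore at most the product of their Hilbert--Schmidt norms.

The parabolic dimension is $4$, so
$\int|z-w|_\eps^{-\alpha}|z-w'|_\eps^{-\beta}dz\lesssim|w-w'|_\eps^{4-\alpha-\beta}$
whenever $\alpha,\beta<4<\alpha+\beta$. The squared norm is thus
$\lesssim\int|z|_\eps^{-4+2\nu}dz\lesssim1$ for an inner edge, and
$\lesssim|w_i-w_j|_\eps^{-6\nu}$ for an outer edge. There are $2p$ edges in total and
$6\nu p=1$, which gives \eqref{e:ppoint}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:stoch}]
We prove the second bound; the first is obtained in the same way without taking
differences. Put $\Theta=|\delta-\delta'|^{\nu/2}$. Since
$\|P_{2s}f\|_0^p\lesssim s^{-1}\int|P_sf|^p$, summing over dyadic $s$ shows that for
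any random $f$,
\begin{equation}\label{e:kolm}
\E\|f\|_{-\alpha}^p\lesssim\sup_{s\leq1,\,x}s^{\beta p/2}\,\E|P_sf(x)|^p
\qquad\text{if }\alpha>\beta+2/p .
\end{equation}

At a fixed time, $\zeta$ is a field of independent rescaled Bernoulli variables or a
white noise. By Khintchine's inequality, the $L^p(\Prob)$ norm of
$P_s(W^\delta_t-W^{\delta'}_t)(x)$ is at most a multiple of
$\|P_{s+\delta}-P_{s+\delta'}\|_{L^2}\lesssim\Theta s^{-(1+\nu)/2}$. So
\eqref{e:kolm} with $\beta=1+\nu$ settles the first component.

Next, $\nabla_\mu X^\delta=-G^\delta*\zeta$ with
$G^\delta(t,x)=\nabla_\mu P_{t+\delta}(x)$. We have
$|G^\delta|\lesssim|z|_\eps^{-3}$ and
$|\partial_\delta G^\delta|\lesssim|z|_\eps^{-5}$, whence
$|G^\delta-G^{\delta'}|\lesssim\Theta|z|_\eps^{-3-\nu}$. Lemma~\ref{l:wick}, applied
to multiples of $G^\delta-G^{\delta'}$ and $G^\delta+G^{\delta'}$, and \eqref{e:kolm}
with $\beta=1/p$ settle the centred part of $S^\delta-S^{\delta'}$.

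Finally, the $j$th Fourier mode of $\zeta$ has covariance
$\chi e^{-\lambda_j|s-s'|}$, so
\begin{align*}
\E S^\delta(t,x)&=\chi\sum_{j\neq0}\lambda_je^{-2\delta\lambda_j}
\int_0^t\!\!\int_0^te^{-2\lambda_j(s\vee s')}ds\,ds'-C_{\eps,\delta}\\
&=-\chi\sum_{j\neq0}\frac{e^{-2\delta\lambda_j}}{2\lambda_j}
(1+2\lambda_jt)e^{-2\lambda_jt}.
\end{align*}
Hence
$\|\E S^\delta-\E S^{\delta'}\|_{L^p(0,T)}\lesssim
\Theta\sum_{j\neq0}\lambda_j^{\nu/2-1-1/p}\lesssim\Theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Propositions~\ref{p:det} and~\ref{p:stoch} have three consequences. First,
$u^{0,\delta}$ is Cauchy in probability in $\cC^\eta_\s$ as $\delta\to0$; its limit
is the renormalised solution $u$. Second, the norms $\|u^N\|_{\cC^\eta_\s}$ are
tight. Third, $u^N-u^{\eps,\delta}\to0$ uniformly, in probability, as $\eps\to0$ and
then $\delta\to0$.

We now use the equilibrium fluctuation theorem \cite{Rav92} in its periodic form: the
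Fourier modes of $\zeta^N$ converge jointly in law, in the Skorokhod topology, to
those of $Y$. (This is the martingale central limit theorem. Each mode solves
$d\hat\zeta_j=-\lambda_j\hat\zeta_j\,dt+dM_j$, the martingales $M_j$ have jumps
$O(\eps^2)$, and their brackets converge by the law of large numbers for the
Bernoulli measure.) Choose a coupling under which each mode converges almost surely,
uniformly on $[0,T]$.

Fix $\delta>0$. Every mode has variance $\chi$ and is damped by
$e^{-\delta\lambda_j}\leq e^{-c\delta|j|^2}$, so
\[
\int_0^T\sup_{x\in\T_\eps}|P_\delta\zeta^N-P_\delta Y|\,dt\to0
\quad\text{in probability.}
\]
Also $C_{\eps,\delta}\to C_{0,\delta}$. In the Feynman--Kac formula for
$u^{\eps,\delta}$ we may thus replace the potential and the initial condition by the
continuous functions $P_\delta Y+C_{0,\delta}$ and $u_0$, with a uniformly vanishing
error. Donsker's theorem then shows that $u^{\eps,\delta}\to u^{0,\delta}$ uniformly,
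in probability.

Letting $\delta\to0$, we conclude that
$D_N=\sup_{[0,T]\times\T_\eps}|u^N-u|\to0$ in probability. By interpolation,
\[
\|u;u^N\|_{\cC_N^{\bar\eta,T}}\lesssim
D_N^{1-\bar\eta/\eta}\bigl(\|u\|_{\cC^\eta_\s}+\|u^N\|_{\cC^\eta_\s}\bigr)^{\bar\eta/\eta}
+\eps^{\eta-\bar\eta}\|u\|_{\cC^\eta_\s},
\]
and the right-hand side tends to zero in probability.\qed

\section{Cumulant estimate}\label{s:cumu}

We return to unscaled variables and arbitrary $d\geq1$. A \emph{trajectory} is a path
that crosses an adjacent bond whenever its clock rings. Each space-time point lies on
exactly one trajectory, each trajectory is a simple random walk, and $\xi$ is
constant along trajectories.

Let $\x=(x_a)_{a\in A}$ and $\y=(y_a)_{a\in A}$ be tuples of sites, indexed by a set
$A$ of size $n$. If the $x_a$ are distinct, let $K_t(\x,\y)$ be the probability that,
for every $a$, the trajectory $X^a$ starting at $(0,x_a)$ is at $y_a$ at time $t$.
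Otherwise set $K_t(\x,\y)=0$. On tuples of distinct sites, $K_t$ is the symmetric
kernel of the labelled exclusion process, whose generator we call $\cL$. Define
$K_t^R$ in the same way, with the additional requirement that each $X^a([0,t])$ has
diameter at most $R$.

\subsection{Estimates on labelled particles}
Let $\cL_0$ be the generator of $n$ independent walks. It differs from $\cL$ only
through the bonds joining two particles. For $F(\x)=\prod_af_a(x_a)$ and distinct
$x_a$, inspection of these bonds gives
\begin{equation}\label{e:gen}
(\cL_0-\cL)F(\x)=\sum_{\{a,b\}:\,x_a\sim x_b}
\bigl(f_a(x_a)-f_a(x_b)\bigr)\bigl(f_b(x_a)-f_b(x_b)\bigr)
\prod_{a'\neq a,b}f_{a'}(x_{a'}).
\end{equation}
This is non-negative if all the $f_a$ are the same non-negative function. That form
is preserved by $e^{s\cL_0}$, so the formula
\begin{equation}\label{e:duhamel}
e^{t\cL_0}F-e^{t\cL}F=\int_0^te^{(t-s)\cL}(\cL_0-\cL)e^{s\cL_0}F\,ds
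\end{equation}
yields Liggett's inequality \cite[Prop.~VIII.1.7]{Lig85}: for $V\subset\St$,
\begin{equation}\label{e:liggett}
\Prob(X^a_t\in V\text{ for all }a)\leq\prod_a\Prob(X^a_t\in V).
\end{equation}

\begin{lemma}\label{l:kernel}
For all $t,R\geq0$, we have $K_t\lesssim\ell_t^{-nd}$ and
$0\leq K_t-K_t^R\lesssim\ell_t^{-nd}e^{-cR/\ell_t}$.
\end{lemma}

\begin{proof}
The first bound is \eqref{e:liggett} with $V=\{y_a:a\in A\}$, combined with
\eqref{e:rw}. For the second, a path of diameter greater than $R$ has diameter greater
than $R/2$ on $[0,t/2]$ or on $[t/2,t]$. In the first case, the Markov property at
time $t/2$ and \eqref{e:rw} give the bound $Cne^{-cR/\ell_t}\sup K_{t/2}$. The second
case is reduced to the first by reversing time.
\end{proof}

Define the \emph{connected kernel} $K^c_t$ recursively by
\begin{equation}\label{e:conn}
K_t(\x,\y)=\sum_\omega\prod_{B\in\omega}K^c_t(\x_B,\y_B),
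\end{equation}
where $\omega$ ranges over the partitions of $A$. Thus $K^c_t$ is obtained from $K_t$
as cumulants are obtained from moments. Its key property is a bound that does not
depend on which starting point is matched with which end point.

\begin{lemma}\label{l:conn}
There is $c>0$ such that, with $q_t(x)=\ell_t^{-d}e^{-c|x|/\ell_t}$, for every
permutation $\tau$ of $A$,
\[
|K^c_t(\x,\y)|\lesssim\prod_{a\in A}q_t(y_{\tau(a)}-x_a).
\]
\end{lemma}

\begin{proof}
Let $D$ be the diameter of the set of all $x_a$ and $y_a$. It suffices to show that
$|K^c_t|\lesssim\ell_t^{-nd}e^{-cD/\ell_t}$. Now $K_t^c$ is a linear combination of
products $\prod_{B\in\omega}K_t(\x_B,\y_B)$. Lemma~\ref{l:kernel} therefore gives
the claim when $D<3n$. It also gives
$|K_t^c-K_t^{R,c}|\lesssim\ell_t^{-nd}e^{-cR/\ell_t}$, where $K^{R,c}_t$ is the
connected kernel of $K^R_t$.

For $D\geq3n$, take $R=D/(3n)$. We claim that $K_t^{R,c}(\x,\y)=0$. This is clear if
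$|x_a-y_a|>R$ for some $a$. Otherwise, since $D>2R+(n-1)(2R+1)$, the $x_a$ split into
two non-empty groups at distance greater than $2R+1$. The requirement that $K^R_t$
places on $X^a$ involves only the clocks of bonds with an end within distance $R$ of
$x_a$. The two groups thus use disjoint sets of clocks, and $K_t^R(\x_B,\y_B)$
factorises between them for every $B\subset A$. The connected kernel then vanishes,
just as a joint cumulant of two independent families does.
\end{proof}

\subsection{Expansion of the cumulant}
Write $z_i=(t_i,x_i)$, assume that $t_1\leq\dots\leq t_k$, and put $s_r=t_{r+1}-t_r$.
Let $J\subset[k]$ and let $\pi$ be a partition of $J$ without singletons. An
\emph{arc} of $\pi$ is a pair $a=(a_-,a_+)$, $a_-<a_+$, of consecutive elements of a
block. Let $\cA$ be the set of arcs, and $\cA_r=\{a\in\cA:a_-\leq r<a_+\}$. A
\emph{route} $\y$ assigns to each arc $a$ sites $y^a_r$ for $a_-\leq r\leq a_+$, with
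$y^a_{a_-}=x_{a_-}$ and $y^a_{a_+}=x_{a_+}$.

Let $m_n=\E\bar\xi(z)^n$ and define $b_n$ recursively by
\begin{equation}\label{e:boolean}
m_n=\sum_{j\geq1}\ \sum_{n_1+\dots+n_j=n}b_{n_1}\cdots b_{n_j}\qquad(n_i\geq1).
\end{equation}
These are the Boolean cumulants of \cite{SW97}. We need only that $b_1=m_1=0$. Set
$b_\pi=\prod_{B\in\pi}b_{|B|}$.

\begin{lemma}\label{l:moment}
For every non-empty $J\subset[k]$,
\begin{equation}\label{e:moment}
\E\prod_{i\in J}\bar\xi(z_i)=\sum_\pi b_\pi\sum_\y\prod_{r=1}^{k-1}
K_{s_r}\bigl(\y_r^{\cA_r},\y_{r+1}^{\cA_r}\bigr),
\end{equation}
where $\y^B_r=(y^a_r)_{a\in B}$, and the kernel of an empty tuple is $1$.
\end{lemma}

\begin{proof}
Condition on the clocks after time $t_1$, and group the indices in $J$ into classes
according to the trajectory through $z_i$. Different trajectories carry independent
Bernoulli variables, so the conditional expectation is the product of
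$m_{|\mathrm{class}|}$ over the classes. By \eqref{e:boolean}, it equals the sum of
$b_\pi$ over all $\pi$ obtained by cutting each class into runs of consecutive
elements.

A given $\pi$ arises in this way exactly when two conditions hold: the ends of each
arc lie on one trajectory, and for each $r$ the arcs of $\cA_r$ lie on distinct
trajectories. Summing over the positions of these trajectories at the times $t_r$
shows that this event has probability $\sum_\y\prod_rK_{s_r}$.
\end{proof}

Now expand each kernel in \eqref{e:moment} using \eqref{e:conn}. The terms are
indexed by \emph{diagrams} on $J$. A diagram consists of $\pi$ and, for each $r$, a
partition $\omega_r$ of $\cA_r$, whose blocks we call \emph{cells}. Its value is
\begin{equation}\label{e:value}
\mathcal V=b_\pi\sum_\y\prod_{r=1}^{k-1}\prod_{B\in\omega_r}
K^c_{s_r}\bigl(\y^B_r,\y^B_{r+1}\bigr).
\end{equation}
Call two arcs \emph{linked} if they share an end or a cell, and call the diagram
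\emph{connected} if these links connect $\cA$. A diagram on $J$ amounts to a
partition of $J$ together with a connected diagram on each part, and its value is the
product of their values. This is the relation that determines cumulants from moments.
Since $k\geq2$, centring does not affect the cumulant, and we obtain
\begin{equation}\label{e:cumexp}
\E_c\{\xi(z_i)\}_{i\leq k}=\sum_{\text{connected diagrams on }[k]}\mathcal V .
\end{equation}
The number of terms depends only on $k$.

\subsection{Proof of Theorem~\ref{t:cumu}}
Fix a connected diagram on $[k]$. For each $r$, let $\tau_r$ be a permutation of
$\cA$ that preserves every cell of $\omega_r$ and fixes the arcs outside $\cA_r$. Put
$\tau=\tau_{k-1}\circ\dots\circ\tau_1$. We claim that
\begin{equation}\label{e:switch}
|\mathcal V|\lesssim\prod_{a\in\cA}\la z_{\tau(a)_+}-z_{a_-}\ra^{-d}.
\end{equation}
Indeed, Lemma~\ref{l:conn} gives
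\[
|\mathcal V|\lesssim\sum_\y\prod_{r=1}^{k-1}\prod_{a\in\cA_r}
q_{s_r}\bigl(y_{r+1}^{\tau_r(a)}-y_r^a\bigr).
\]
Each summation variable occurs once as the end of a step and once as the start of the
next step. The sum is therefore a product of convolutions. The chain starting at
$z_{a_-}$ changes arc according to $\tau_r$ at step $r$, and stops when its current
arc ends. Since the earlier permutations fix $a$ and the later ones fix the final
arc, it stops at $z_{\tau(a)_+}$.

It remains to check that
$(q_{s_i}*\dots*q_{s_j})(x)\lesssim\la(s,x)\ra^{-d}$ for $s=s_i+\dots+s_j$. Each
$q_t$ has bounded mass and satisfies
$q_t(x)\lesssim\min(\ell_t^{-d},|x|^{-d})$. Some step lasts at least $s/k$, which
gives the bound $\ell_s^{-d}$. Some step has length at least $|x|/k$, which gives the
bound $|x|^{-d}$. This proves \eqref{e:switch}.

We apply \eqref{e:switch} twice. The first time, all the $\tau_r$ are the identity.
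For the second, take a spanning forest of the graph on $\cA$ in which two arcs are
adjacent if they share a cell. Assign each edge of the forest to one $r$ for which its
ends share a cell of $\omega_r$. Let $\tau_r$ be the product, in any order, of the
transpositions given by the edges assigned to $r$. Then $\tau$ is a product of all the
transpositions of the forest, each taken once. Multiplying by a transposition that
joins two different cycles merges them, so the cycles of $\tau$ are exactly the trees
of the forest (an observation going back to \cite{Den59}).

The geometric mean of the two bounds is
\begin{equation}\label{e:graph}
|\mathcal V|\lesssim\prod_{\{i,j\}\in\Gamma}\la z_i-z_j\ra^{-d/2},
\end{equation}
where $\Gamma$ is the multigraph on $[k]$ with the two edges $\{a_-,a_+\}$ and
$\{a_-,\tau(a)_+\}$ for each arc $a$. Every vertex has positive even degree, namely
twice the number of arcs having it as an end. Moreover, $\Gamma$ joins the ends of
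$a$ to those of $\tau(a)$. It therefore joins any two arcs that share a cell, and so
it is connected, because the diagram is.

Hence $\Gamma$ has an Euler circuit. List the vertices $\sigma(1),\dots,\sigma(k)$ in
the order of their first visit. As $\la\cdot\ra$ is subadditive and at least $1$, we
have $\la z+z'\ra\leq2\la z\ra\la z'\ra$. Skipping the repeated visits thus costs only
a constant:
\[
\prod_{i=1}^k\la z_{\sigma(i+1)}-z_{\sigma(i)}\ra
\lesssim\prod_{\{i,j\}\in\Gamma}\la z_i-z_j\ra .
\]
Together with \eqref{e:graph} and \eqref{e:cumexp}, this proves
\eqref{e:cycle}.\qed

\section{Gradient estimate}\label{s:grad}

The following estimate was not needed above. For $\theta<1$ it is
\cite[Thms~2.1 and~3.1]{EHX25}, where the case $d=1$ is taken from \cite{EFX23} and
the exponent $\theta=1$ is suggested as the optimal one. As in \cite{EHX25}, which
builds on \cite{And13}, we compare with independent walks. Lemma~\ref{l:kernel}
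replaces Landim's theorem, and the gain in the exponent comes from using both
differences in \eqref{e:gen}.

\begin{theorem}
Let $\theta\in(0,1]$ with $\theta<d$. Let $\x,\x',\y$ be $n$-tuples of distinct sites
such that $\x$ and $\x'$ differ by one step of one particle. Then, for all $t\geq0$,
\[
|K_t(\x,\y)-K_t(\x',\y)|\lesssim(1+\sqrt t+|\x-\y|)^{-nd-\theta}.
\]
\end{theorem}

\begin{proof}
Assume first that $t\leq L^2$. Let $H_t(\x,\y)=\prod_ah_t(x_a-y_a)$ and
$E_t=H_t-K_t$. By \eqref{e:rw}, the claim holds with $H_t$ in place of $K_t$, so it
suffices to bound $E_t$. By \eqref{e:liggett} for two particles, summed over all
bonds $V$, two given particles are adjacent at time $t$ with probability
$O(\ell_t^{-d})$. Hence \eqref{e:duhamel}, \eqref{e:gen} and \eqref{e:rw} give
\[
\sum_{\w\in\St^n}|E_t(\x,\w)|\lesssim\int_0^t\ell_{t-s}^{-d}\,\ell_s^{-2}\,ds
\lesssim\ell_t^{-(d\wedge2)}\log(2+t).
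\]
By symmetry and the semigroup property,
\[
E_{2t}(\x,\y)=\sum_\w\bigl[E_t(\x,\w)H_t(\y,\w)+K_t(\x,\w)E_t(\y,\w)\bigr],
\]
so $|E_t(\x,\y)|\lesssim\ell_t^{-nd-(d\wedge2)}\log(2+t)$. On the other hand,
\eqref{e:rw} and Lemma~\ref{l:kernel} with $R=\frac12\max_a|x_a-y_a|$ give
$|E_t(\x,\y)|\lesssim\ell_t^{-nd}e^{-c|\x-\y|/\ell_t}$. As $\theta<d\wedge2$, a
weighted geometric mean of these two bounds yields
$|E_t(\x,\y)|\lesssim\ell_t^{-nd-\theta}e^{-c|\x-\y|/\ell_t}$, which is enough.

Now let $t>L^2$. The Fourier series of $h_{L^2}$ gives $H_{L^2}\gtrsim L^{-nd}$, while
$|E_{L^2}|\lesssim L^{-nd-\theta}$. Thus $K_{L^2}\gtrsim L^{-nd}$ on tuples of distinct
sites for large $L$, and for the finitely many other $L$ by irreducibility. By
Doeblin's argument, $K_{L^2}$ contracts oscillations by a fixed factor. The function
$K_{L^2}(\x,\cdot)-K_{L^2}(\x',\cdot)$ has mean zero and is $O(L^{-nd-\theta})$ by the
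first part. Applying $K_{t-L^2}$ to it gives the bound $L^{-nd-\theta}e^{-ct/L^2}$.
This suffices, since $|\x-\y|\lesssim L\leq\sqrt t$.
\end{proof}

\end{document}
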